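\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bproof}{\noindent{\bf Proof. }}
\newcommand{\eproof}{\hfill $\bullet$\medskip}
\newcommand{\real}{{\mathbb R}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\fld}{{\mathbb F}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\title{A short proof of the characterisation of globally rigid direction-length frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a direction-length framework, each edge of a graph drawn in the plane
prescribes either a slope or a distance. Clinch, Jackson and Keevash
proved that the generic realisations of a direction irreducible graph
with at least two length edges are all globally rigid precisely when the
graph is 2-connected, direction-balanced and redundantly rigid. We give
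a short proof which assumes no earlier result on global rigidity.
Sufficiency comes from ordering the vertices in the graph of all
constraints shared by two realisations, and necessity from a parity
argument. The proof applies to each generic realisation separately, so
it also confirms a conjecture of the same authors.
\end{abstract}

\section{Introduction}\label{sec:intro}

A {\em mixed graph} $G=(V;D,L)$ is a loopless graph with a set $D$ of
{\em direction edges} and a set $L$ of {\em length edges}, in which two
vertices are joined by at most one edge of each type. A {\em framework},
or {\em realisation} of $G$, is a pair $(G,p)$ with $p:V\to\real^2$. It
is {\em generic} if the coordinates of $p$ are algebraically independent
over $\rat$. We orient each edge $e=uv$ arbitrarily and put
$p_e=p(u)-p(v)$, and we write $x\times y$ for the determinant of
$x,y\in\real^2$. Call $(G,q)$ {\em equivalent} to $(G,p)$ if
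\[
\|q_e\|=\|p_e\| \quad (e\in L)
\qquad\text{and}\qquad
q_e\times p_e=0 \quad (e\in D),
\]
and call $q$ {\em congruent} to $p$ if it is a translate of $p$ or of
$-p$. The framework $(G,p)$ is {\em globally rigid} if equivalence
implies congruence, and {\em rigid} if this is so for all $q$ near $p$.
For generic $p$, rigidity is determined by the rank of $G$ in the
rigidity matroid, which we recall in Section \ref{sec:rigid}, and so is
a property of $G$. If $G-e$ is rigid for every edge $e$ then $G$ is
{\em redundantly rigid}.

Two more conditions enter the characterisation of global rigidity. The
graph $G$ is {\em direction-balanced} if, whenever $V$ is partitioned
into a pair $\{a,b\}$ and two non-empty sets with no edges between them,
each of these two sets is incident with a direction edge. It is
{\em direction irreducible} if
\begin{enumerate}
\item[(I1)] no circuit of the rigidity matroid is contained in $D$, and
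\item[(I2)] there is no proper induced subgraph $H$ such that the graph
$G/H$, formed by shrinking $H$ to a vertex and retaining parallel edges,
consists of two edge-disjoint spanning trees of direction edges.
\end{enumerate}
Clinch, Jackson and Keevash \cite{CJK} reduced the study of generic
global rigidity to direction irreducible graphs, and their main theorem
is as follows.

\begin{theorem}\label{thm:cjk}\cite[Theorem 1.3]{CJK}
Let $G=(V;D,L)$ be direction irreducible with $|L|\ge2$. The generic
realisations of $G$ are all globally rigid if and only if $G$ is
$2$-connected, direction-balanced and redundantly rigid.
\end{theorem}

Both halves of their proof rest on substantial earlier work. Sufficiency
is deduced from a theorem of Clinch \cite{C}. That theorem is proved by
a recursive construction of the direction-balanced graphs with a
connected rigidity matroid, and builds on two papers of Jackson and
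Jord\'an \cite{JJ1,JJ2}. Necessity uses the theory of bounded frameworks
and the necessary conditions of Jackson and Keevash \cite{JK1,JK2}. Its
last step reflects a framework and then restores the slopes one at a
time. This step needs each intermediate framework to be globally rigid,
so it leaves open whether a graph failing the conditions could still
have one globally rigid generic realisation.

We prove the following stronger statement directly. It is Conjecture 8.1
of \cite{CJK}, and we know of no earlier proof.

\begin{theorem}\label{thm:main}
Let $G=(V;D,L)$ be direction irreducible with $|L|\ge2$, and let $p$ be
generic. Then $(G,p)$ is globally rigid if and only if $G$ is
$2$-connected, direction-balanced and redundantly rigid.
\end{theorem}

From rigidity theory we take only the basic properties of the rigidity
matroid, including its description by Servatius and Whiteley \cite{SW}.
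We need no recursive construction, ear decomposition or theory of
boundedness.

For sufficiency, we fix two equivalent realisations and study the graph
of {\em all} constraints on which they agree. The geometric input is a
lemma about three edges at a vertex. For length edges this goes back to
Jackson, Jord\'an and Szabadka \cite{JJS}, and in the mixed case it is a
relative of the 1-extension theorem of \cite{JJ2}. The idea of
completing neighbourhoods to cliques appears in the short proofs, by
Tanigawa \cite{T} and by Jord\'an and Vill\'anyi \cite{JV}, of the
characterisation \cite{JJ} for length constraints alone. Those proofs
maintain a connectivity hypothesis through an induction, and use the
fact that global rigidity is a generic property, which is not available
to us. Our induction involves circuits only, and no connectivity
hypothesis has to survive it.

For necessity, we keep the reflection from \cite{CJK}, but release all
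non-redundant direction edges at once and count solutions modulo two.
Flexing a framework after deleting an edge is Hendrickson's idea
\cite{H}, and mod two degrees were used for length constraints by
Gortler, Healy and Thurston \cite{GHT}.

Section \ref{sec:prelim} contains preliminaries. Sections
\ref{sec:shared} and \ref{sec:nonred} give the arguments for sufficiency
and necessity, Section \ref{sec:proof} puts them together, and Section
\ref{sec:close} records a consequence.

\section{Preliminaries}\label{sec:prelim}

The lemmas of this section are known or standard. We prove them so that
the whole argument can be checked here.

\subsection{Rigidity}\label{sec:rigid}

Let $n=|V|$, fix $v_0\in V$, and let $P$ be the $(2n-2)$-dimensional
space of maps $q:V\to\real^2$ with $q(v_0)=0$. Call $p$
{\em quasi-generic} if the coordinates of the vectors $p(v)-p(v_0)$,
$v\ne v_0$, are algebraically independent over $\rat$. This property
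does not depend on $v_0$, and every translate of a generic $p$ has it.
Let $h_p(e)$ be $\|p_e\|^2$ if $e$ is a length edge, and the slope of
$p_e$ if $e$ is a direction edge.

Let $p$ be quasi-generic. To each possible edge $e$ on $V$ associate a
linear form in $z:V\to\real^2$, namely $z_e\cdot p_e$ for a length edge
and $z_e\times p_e$ for a direction edge. The {\em infinitesimal
motions} of $(G,p)$ are the common zeros of the forms of the edges of
$G$. Linear independence of the forms defines the {\em rigidity
matroid}, which is the same for all quasi-generic $p$. The words
independent, base, circuit and span, and the rank function $r$, refer to
this matroid. The graph $G$ is rigid if and only if $r(G)=2n-2$, that
is, if and only if $(G,p)$ has no non-zero infinitesimal motion in $P$.
(This standard fact also follows from Lemma \ref{lem:space} below.)

The form of $e$ is a non-zero multiple of the differential of
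$q\mapsto h_q(e)$ at $p$. By the Jacobian criterion, an edge set $F$ is
therefore independent if and only if the numbers $h_p(e)$, $e\in F$, are
algebraically independent over $\rat$. In particular, if $F$ spans $f$
then $h_p(f)$ is algebraic over the field generated by these numbers.

An edge set is {\em pure} if its edges all have the same type, and
{\em mixed} otherwise.

\begin{theorem}\label{thm:sw}\cite{SW}
An edge set is independent if and only if each of its non-empty subsets
$F$ has $|F|\le2|V(F)|-2$, and has $|F|\le 2|V(F)|-3$ if $F$ is pure.
\end{theorem}

We will use two immediate consequences.
\begin{enumerate}
\item[(M1)] A mixed circuit on $m$ vertices has $2m-1$ edges and spans
every edge on its vertex set. A pure circuit on $m$ vertices has $2m-2$
edges and spans every edge of its own type on its vertex set.
\item[(M2)] Circuits have minimum degree at least three. Hence adding a
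new vertex with two edges raises the rank by two.
\end{enumerate}

\subsection{$M$-components}

The {\em $M$-components} of $G$ are the subgraphs formed by the
connected components of the rigidity matroid restricted to $D\cup L$.
Two distinct edges are in the same $M$-component exactly when some
circuit of $G$ contains both, and the ranks of the $M$-components sum to
$r(G)$. If there is just one $M$-component then $G$ is
{\em $M$-connected}. The count in the next proof is that of
\cite[Lemma 2.1]{CJK}; see also \cite{JJ}.

\begin{lemma}\label{lem:mconn}
If $G$ is $2$-connected, direction-balanced and redundantly rigid, and
satisfies {\rm (I1)}, then $G$ is $M$-connected.
\end{lemma}

\bproof
Suppose the $M$-components are $H_1,\dots,H_m$ with $m\ge2$, and put
$V_i=V(H_i)$. Each $H_i$ contains a circuit, so $|V_i|\ge3$ and $H_i$ is
mixed or length-pure. Identify $\real^2$ with $\mathbb C$. By (M1),
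every infinitesimal motion $z$ of a circuit of $G$ satisfies $z_e=cp_e$
on its edges, where the constant $c$ is zero for a mixed circuit and
lies in ${\rm i}\real$ for a length-pure one. Any two edges of $H_i$ lie
in a common circuit, so $H_i$ is connected and has the same property.
Hence $r(H_i)$ is $2|V_i|-2$ if $H_i$ is mixed, and $2|V_i|-3$ if it is
length-pure.

Let $y_i$ be the number of vertices of $H_i$ which lie in another
$M$-component. Then $y_i\ge2$ by 2-connectivity, and $y_i\ge3$ for
length-pure $H_i$ since $G$ is direction-balanced. So
$r(G)\ge\sum_i(2|V_i|-y_i)$. Every vertex contributes at least two to
this sum, which contradicts $r(G)=2n-2$.
\eproof

\subsection{Genericity and the framework space}

In this subsection $p\in P$ is quasi-generic. For a mixed graph $H$ on
$V$, the {\em framework space} $S(H)$ is the set of $q\in P$ such that
$(H,q)$ is equivalent to $(H,p)$. The next lemma is from \cite{JJ2}.

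\begin{lemma}\label{lem:generic}
If $G$ is rigid then every $q\in S(G)$ is quasi-generic.
\end{lemma}

\bproof
Let $B$ be a base of $G$, and suppose that $q$ takes $m$ distinct
values. The field $\rat(q)$ has transcendence degree at most $2m-2$, and
it contains the algebraically independent numbers $h_p(e)=h_q(e)$ for
all $e\in B$ with $q_e\ne0$. The edges with $q_e=0$ are direction edges,
and $j\ge2$ coincident vertices induce at most $2(j-1)-1$ of them in
$B$. If $m<n$, this leaves at least $(2n-2)-(2(n-m)-1)=2m-1$ edges of
$B$ with $q_e\neq0$, which is too many. So $m=n$, and $\rat(q)$ has
transcendence degree $|B|=2n-2$.
\eproof

Let $X(H)$ be the union of the connected components of $S(H)$ through
$p$ and $-p$. These two components are negatives of each other, and may
coincide. Note that $X(H)$ is closed in $P$.

\begin{lemma}\label{lem:space}
The set $X(H)$ is a smooth manifold of dimension $2n-2-r(H)$. Its
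tangent space at $p$ consists of the infinitesimal motions of $(H,p)$ in
$P$. The constraint of every edge spanned by $H$ holds throughout
$X(H)$.
\end{lemma}

\bproof
Let $B$ be a base of $H$. Its direction edges impose independent linear
equations, defining a subspace $W$ of $P$. Let $q\in S(B)$ and let $f$
be a length edge of $B$. As the numbers $h_p(e)$, $e\in B$, are
algebraically independent, the field $\real$ has a derivation $\partial$
with $\partial h_p(e)=\delta_{ef}$ for $e\in B$. Apply $\partial$ to the
equations satisfied by $q$, writing each direction constraint as
$q_e\times(1,h_p(e))=0$. We find that $z=\partial q$ lies in $W$ and
that $2q_e\cdot z_e=\delta_{ef}$ for all length edges $e\in B$. Thus the
length equations on $W$ have independent differentials at $q$. So $S(B)$
is a real analytic manifold of dimension $2n-2-|B|$, with the stated
tangent space at $p$.

Let $\overline H$ consist of all edges spanned by $H$. The map
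$q\mapsto(h_q(e))_{e\in\overline H}$ has constant rank $|B|$ near $p$.
So near $p$ the set $S(\overline H)$ is a submanifold of $S(B)$ of full
dimension, and hence contains a neighbourhood of $p$ in $S(B)$. By
analyticity, the polynomial equations of $S(\overline H)$ hold on the
whole component of $S(B)$ through $p$. Since
$S(\overline H)\sub S(H)\sub S(B)$, we get $X(\overline H)=X(H)=X(B)$.
\eproof

\subsection{Parity}

A compact 1-manifold has an even number of boundary points. Applying
this to a quotient gives the following principle.
\begin{enumerate}
\item[(P)] A compact 1-manifold with a fixed-point-free involution
cannot have exactly two boundary points.
\end{enumerate}
The next argument is the one in the homotopy proof of the Borsuk--Ulam
theorem; see \cite[Section 2.2]{M}.

\begin{lemma}\label{lem:parity}
Let $Y\sub\real^N\sm\{0\}$ be a compact smooth $k$-manifold without
boundary such that $Y=-Y$. Suppose that a linear map
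$\alpha:\real^N\to\real^k$ has exactly two zeros $\pm y$ on $Y$, and is
injective on the tangent space at $y$. Then every linear map
$\beta:\real^N\to\real^k$ has a zero on $Y$.
\end{lemma}

\bproof
The maps $\beta$ with no zero on $Y$ form an open set. Suppose it is
non-empty, and consider $\Phi(x,t)=(1-t)\alpha(x)+t\beta(x)$ on
$Y\times[0,1]$. For $t>0$ and $x\in Y$ the map $\beta\mapsto t\beta(x)$
is onto $\real^k$. By the transversality theorem \cite[Chapter 2]{GP},
we may therefore choose $\beta$ in our open set so that $0$ is a regular
value of $\Phi$ on $Y\times(0,1)$. It is a regular value of
$\Phi(\cdot,0)$ by hypothesis, and $\Phi(\cdot,1)$ has no zeros. Hence
$\Phi^{-1}(0)$ is a compact 1-manifold with boundary $\{(\pm y,0)\}$.
The involution $(x,t)\mapsto(-x,t)$ contradicts (P).
\eproof

\section{Constraints shared by two realisations}\label{sec:shared}

Let $p,q:V\to\real^2$ be quasi-generic. Their {\em agreement graph} $A$
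is the mixed graph on $V$ consisting of all edges $e$, of either type,
with $h_p(e)=h_q(e)$.

\begin{lemma}\label{lem:three}
Let $e_i=vv_i$, $i=1,2,3$, be distinct edges of $A$. Let $K$ consist of
all edges on $\{v,v_1,v_2,v_3\}$ whose type occurs among $e_1,e_2,e_3$.
If $A-v$ spans $K-v$, then $K\sub A$.
\end{lemma}

\bproof
We may assume that $e_1$ and $e_2$ have the same type, so $v_1\ne v_2$.
Put $a_i=p(v_i)$, $b_i=q(v_i)$, $s=p(v)$ and $t=q(v)$, and translate so
that $a_1=b_1=0$. Let $\fld$ be the field of real numbers algebraic over
$\rat(p|_{V-v})$. The coordinates of $s$ are algebraically independent
over $\fld$, so a rational equation over $\fld$ which holds at $s$ holds
identically.

Since $A-v$ spans $K-v$, we have $h_q(f)\in\fld$ for all $f\in K-v$. If
$K$ is mixed, this gives $b_2,b_3\in\fld^2$. The same is true for
length-pure $K$ once we rotate $q$ to put $b_2$ on the first axis, and
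for direction-pure $K$ once we scale $q$ to give $b_2$ first coordinate
$1$. These changes do not affect which edges of $K$ lie in $A$, and the
points of $q$ remain distinct with no three collinear.

The pair $(x,y)=(s,t)$ satisfies the three equations
\[
(E_i)\qquad
\begin{cases}
\|y-b_i\|^2=\|x-a_i\|^2 & \text{if $e_i$ is a length edge,}\\
(y-b_i)\times(x-a_i)=0 & \text{if $e_i$ is a direction edge.}
\end{cases}
\]
Direction equations, and differences of length equations, are linear in
$y$. This gives two linear equations for $y$ which are independent at
$x=s$. Indeed, if $e_1,e_2$ are direction edges then
$s\times(s-a_2)\ne0$; if all three are length edges then
$b_2\times b_3\ne0$; and in the remaining case $b_2\cdot(s-a_3)\ne0$.
Solving, we obtain a rational map $\varphi$ over $\fld$ with
$t=\varphi(s)$. Hence $(x,\varphi(x))$ satisfies all three equations for
every $x$ in the dense set where $\varphi$ is defined.

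If $e_1,e_2$ are length edges, let $x\to0$. Then $\varphi(x)\to0$ by
$(E_1)$, and $(E_2)$ gives $\|b_2\|=\|a_2\|$. If $e_1,e_2$ are direction
edges, let $x\to a_2/2$. Then $\varphi(x)$ stays bounded: either $(E_3)$
is a length equation, or $(E_1)$ and $(E_3)$ describe lines whose limits
are not parallel. For a limit point $y$ of $\varphi(x)$, both $y$ and
$y-b_2$ are multiples of $a_2$, and so $b_2$ is too.

Thus the triangles $0,a_2,s$ and $0,b_2,t$ have equal sides in the first
case and parallel sides in the second. So there is a linear map $\psi$,
respectively orthogonal or scalar, with $\psi a_2=b_2$ and $\psi s=t$.
There are at most two maps of this kind taking $a_2$ to $b_2$, and their
entries lie in $\fld$. Therefore $(x,\psi x)$ satisfies $(E_3)$ for all
$x$. With $c=\psi a_3-b_3$, this says that
\[
\|\psi w+c\|=\|w\| \ \text{ for all $w$},
\qquad\text{or}\qquad
(\psi w+c)\times w=0 \ \text{ for all $w$},
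\]
according to the type of $e_3$. Either way $c=0$, and $\psi$ is
respectively orthogonal or scalar. We have shown that $q=\psi\circ p$ on
$V(K)$, that $\psi$ is orthogonal if $K$ has a length edge, and that
$\psi$ is scalar if $K$ has a direction edge. Hence $K\sub A$.
\eproof

Call two edges of $A$ {\em close} if they have the same ends or lie in a
common pure triangle of $A$. Let $\sim$ be the equivalence relation
generated by closeness.

\begin{lemma}\label{lem:circuit}
Every circuit $C\sub A$ lies in a single class of $\sim$.
\end{lemma}

\bproof
We use induction on $m=|V(C)|$. By (M1) and (M2), some vertex $v$ is
incident with exactly three edges $e_1,e_2,e_3$ of $C$. Define $K$ as in
Lemma \ref{lem:three}. The independent set $C-v$ has $2(m-1)-2$ edges if
$C$ is mixed and $2(m-1)-3$ edges if $C$ is pure, so in both cases it
spans $K-v$. Hence $K\sub A$. As $K$ has at least three vertices, its
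edges lie in a single class.

Let $f\in C\sm K$. The set $(K-v)+e_1+e_2$ has rank $r(K-v)+2=r(K)$, so
it spans $e_3$. Since $C-f$ spans $f$, it follows that $f$ lies in a
circuit $C'\sub(C\cup K)-e_3$. By (M2), $C'$ avoids $v$, so it has fewer
vertices than $C$. It cannot be a proper subset of $C$, so it contains
an edge $g$ of $K$. By induction $f\sim g$.
\eproof

We can now prove the sufficiency part of Clinch's theorem \cite{C}.

\begin{theorem}\label{thm:suff}
Let $G$ be rigid, $M$-connected and direction-balanced, with $n\ge3$.
Then every generic realisation $(G,p)$ is globally rigid.
\end{theorem}

\bproof
Let $(G,q)$ be equivalent to $(G,p)$. By Lemma \ref{lem:generic}, $q$ is
quasi-generic, and so $G$ is a subgraph of the agreement graph $A$. By
Lemma \ref{lem:circuit}, all edges of $G$ lie in one class $\mathcal E$
of $\sim$. Since $G$ is rigid, $\mathcal E$ contains edges of both
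types, so it contains a length edge and a direction edge with the same
ends. Replacing $q$ by a congruent map, which does not change $A$, we
may assume that both ends belong to
\[
U_0=\{v\in V: q(v)=p(v)\}.
\]
Suppose for a contradiction that $U_0\ne V$. As no three points of $p$
are collinear,
\begin{enumerate}
\item[(a)] a vertex outside $U_0$ is joined to $U_0$ by at most one
direction edge and at most two length edges of $A$.
\end{enumerate}
Indeed, two direction edges from $v$ to $U_0$ force $q(v)=p(v)$, and
length edges from $v$ to $U_0$ end on the perpendicular bisector of
$p(v)$ and $q(v)$.

We claim that $V$ can be ordered, beginning with $U_0$, so that each
$v\notin U_0$ has the following property. Here $N^-(v)$ is the set of
earlier neighbours of $v$ in $A$.
\begin{enumerate}
\item[(b)] $|N^-(v)|\ge2$, and if an edge of $A$ joins $v$ to $N^-(v)$
then $A$ contains all edges of that type on $N^-(v)\cup\{v\}$.
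\end{enumerate}
We add one vertex at a time, keeping $A[U]$ rigid, where $U$ is the set
ordered so far. This holds for $U=U_0$, as $A$ contains every edge on
$U_0$. If $U\ne V$ then $\mathcal E$ has an edge inside $U$ and an edge
not inside $U$, and so it has two such edges which are close. Thus some
pure triangle of $A$ has exactly one vertex $v$ outside $U$. We put $v$
next; $A[U+v]$ is rigid by (M2). If only two edges of $A$ join $v$ to
$U$, the triangle gives (b). Otherwise Lemma \ref{lem:three} applies to
any three of these edges, since $A[U]$ is rigid, and again gives (b).
This proves the claim.

Let $w$ be the first vertex outside $U_0$, and let $Z$ be the vertex set
of the component of $A-U_0$ containing $w$.

{\em No direction edge of $A$ is incident with $Z$.} Otherwise, let $v$
be the first vertex of $Z$ with a direction edge to an earlier vertex.
By (b), the set $N^-(v)\sub U_0\cup Z$ has at least two vertices, and
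they are pairwise joined by direction edges. The choice of $v$ forces
$N^-(v)\sub U_0$. But then (b) gives two direction edges from $v$ to
$U_0$, contrary to (a).

{\em Every $u\in U_0$ with a neighbour in $Z$ is adjacent to $w$ in
$A$.} To see this, take a shortest path from $u$ to $w$ in $A[Z+u]$. If
it has interior vertices, then its latest vertex in the ordering is
interior. The two neighbours of that vertex on the path are adjacent by
(b), so the path can be shortened.

All edges of $A$ at $w$ are length edges, so (a) and (b) now show that
$Z$ has exactly two neighbours $a,b$ outside $Z$ in $A$. Since $G$ is
direction-balanced, $V=Z\cup\{a,b\}$, and so $G$ has at most one
direction edge. This is impossible: $G$ is rigid and has every edge in a
circuit, so it stays rigid when any edge is deleted, whereas a
length-pure graph on $V$ is not rigid.
\eproof

\section{Non-redundant edges}\label{sec:nonred}

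Throughout this section $G=(V;D,L)$ has $|L|\ge2$, the map $p\in P$ is
quasi-generic, and $(G,p)$ is globally rigid. Thus $G$ is rigid and
$S(G)=\{p,-p\}$. The first lemma is a result of Jackson and Keevash
\cite{JK2}, which we deduce from (P).

\begin{lemma}\label{lem:length}
Every length edge lies in a circuit of $G$.
\end{lemma}

\bproof
Suppose that $e\in L$ does not. Then $X(G-e)$ is a 1-manifold by Lemma
\ref{lem:space}. Let
\[
\Gamma=\{q\in X(G-e): \|q_e\|\le\|p_e\|\}.
\]
The quadratic form $\sum_{f\in L}\|q_f\|^2$ is positive definite on the
subspace of $P$ defined by the direction constraints, because any zero
of it there is an infinitesimal motion of $(G,p)$. Hence $\Gamma$ is
compact. The points of $\Gamma$ with $\|q_e\|=\|p_e\|$ are $p$ and $-p$.
At these points $\|q_e\|^2$ has non-zero derivative along $X(G-e)$,
again by rigidity. So $\Gamma$ is a compact 1-manifold with boundary
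$\{p,-p\}$. As $G-e$ has a length edge, $0\notin\Gamma$, and the
involution $q\mapsto-q$ contradicts (P).
\eproof

\begin{lemma}\label{lem:direction}
If $G$ is direction irreducible then every direction edge lies in a
circuit of $G$.
\end{lemma}

\bproof
Let $F$ be the set of direction edges in no circuit of $G$, and suppose
that $F\ne\emptyset$. The spanning subgraph $H=G-F$ contains every
circuit of $G$ and has rank $2n-2-|F|$. Let $T\sub P$ be the space of
maps which are constant on each connected component of $H$. The class
$[q]\in P/T$ records exactly the vectors $q_e$, $e\in H$, and both
$S(H)$ and $X(H)$ are invariant under adding elements of $T$.

Define a linear map $\lambda:P\to\real^F$ by
$\lambda(q)=(q_e\times p_e)_{e\in F}$. Since $G$ is rigid, $\lambda$ is
injective on the space of infinitesimal motions of $(H,p)$ in $P$, and
this space contains $T$. Put $k=|F|-\dim T$ and consider the induced map
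\[
\alpha:P/T\longrightarrow\real^F/\lambda(T)\cong\real^k .
\]
By Lemma \ref{lem:space}, $Y=X(H)/T$ is a $k$-manifold, closed in $P/T$,
and $\alpha$ is injective on its tangent space at $[p]$. Moreover, since
$S(H)\cap\ker\lambda=S(G)$,
\begin{equation}\label{eq:zeros}
\text{the zeros of $\alpha$ on $S(H)/T$ are exactly $[p]$ and $-[p]$.}
\end{equation}
By (I1), each direction edge of $H$ lies in a mixed circuit, which spans
the length edge with the same ends. Lemma \ref{lem:space} therefore
gives $\|q_e\|=\|p_e\|$ for all $q\in X(H)$ and {\em all} edges $e$ of
$H$. So $Y$ is compact and avoids $0$. By Lemma \ref{lem:parity},
\begin{equation}\label{eq:all}
\text{every linear map $P/T\to\real^k$ has a zero on $Y$.}
\end{equation}

\smallskip\noindent
{\em Case 1: $H$ has no direction edge.}
By Lemma \ref{lem:length}, $H$ contains a circuit. Choose three of its
vertices. They lie in one component of $H$, so the orientation of their
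triangle in $q$ depends only on $[q]$. By (M1) and Lemma
\ref{lem:space}, this triangle has constant side lengths on $X(H)$, so
it never degenerates there. Its orientation is the same in $p$ and $-p$,
and hence is constant on $Y$.

Let $\rho$ be reflection in the first axis. It preserves $T$ and, as $H$
is length-pure, it preserves $S(H)$. By \eqref{eq:all}, the map
$\alpha\circ\rho$ has a zero $[q]\in Y$, and \eqref{eq:zeros} gives
$[\rho q]=\pm[p]$. This is impossible, because $\rho$ reverses the
orientation of our triangle.

\smallskip\noindent
{\em Case 2: $H$ has a direction edge $e$.}
Then $q_e=\pm p_e$ on $Y$. If $k\ge1$, the map
$[q]\mapsto(q_e\cdot p_e,0,\dots,0)$ contradicts \eqref{eq:all}. So
$k=0$, and \eqref{eq:zeros} says that $S(H)/T=\{[p],-[p]\}$. It follows
that only one component $H_1$ of $H$ has any edges, since otherwise
negating the edge vectors of one such component would give a third point
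of $S(H)/T$.

The graph $G/H_1$ has edge set $F$, and $\lambda:T\to\real^F$ is an
isomorphism because $k=0$. Its matrix has the form
$(\Delta_1J\mid\Delta_2J)$, where $\Delta_1,\Delta_2$ are diagonal and
$J$ is the oriented edge-vertex incidence matrix of $G/H_1$ with one
column removed. Laplace expansion along the first block of columns shows
that $F$ splits into two sets, each indexing a non-singular square
submatrix of $J$. These sets are spanning trees of $G/H_1$. In
particular $G/H_1$ has no loops, so $H_1$ is induced, and $H_1$ is
proper as $F\ne\emptyset$. This contradicts (I2).
\eproof

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Note that $n\ge3$, since $|L|\ge2$. If $G$ is 2-connected,
direction-balanced and redundantly rigid, then $(G,p)$ is globally rigid
by Lemma \ref{lem:mconn} and Theorem \ref{thm:suff}.

Conversely, let $(G,p)$ be globally rigid, and translate $p$ into $P$.
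Then $G$ is rigid, and in particular connected. By Lemmas
\ref{lem:length} and \ref{lem:direction} every edge lies in a circuit,
so $G$ is redundantly rigid. The other two conditions hold for the
reasons observed in \cite{JJ1}. If $G$ had a cut vertex $a$, we could
turn one side through $180^\circ$ about $p(a)$. If a pair $\{a,b\}$
separated off a set incident with no direction edge, we could reflect
that set in the line through $p(a)$ and $p(b)$. Either operation gives
an equivalent framework which is not congruent to $(G,p)$. So $G$ is
2-connected and direction-balanced. This proves Theorem \ref{thm:main},
and with it Theorem \ref{thm:cjk}.
\eproof

\section{Closing remarks}\label{sec:close}

As pointed out in \cite{CJK}, Theorem \ref{thm:main} implies that global
rigidity of direction-length frameworks in the plane is a generic
property. This deduction uses their reduction theorem
\cite[Theorem 1.2]{CJK}, which played no part above. It states that the
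global rigidity of a generic framework is unaffected by deleting an edge
of a circuit violating (I1), or by passing to a subgraph $H$ violating
(I2). We may therefore assume that $G$ is direction irreducible. If
$|L|\ge2$ then Theorem \ref{thm:main} applies. If $|L|=1$ then global
rigidity is equivalent to rigidity \cite{SW}, and if $L=\emptyset$ it
holds only for a single vertex. In each case the answer depends on $G$
alone.

\end{document}
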